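\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bM}{\mathbf M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
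\DeclareMathOperator{\cEnd}{\mathcal{E}\mathnormal{nd}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Exceptional bundles of every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exceptional vector bundles on surfaces of general type with geometric genus zero. Hacking proposed these bundles as a means of detecting Wahl singularities on the Koll\'ar--Shepherd-Barron--Alexeev boundary. He conjectured that, on a simply connected surface, the stable ones of degree coprime to the rank have bounded rank. We disprove the conjecture by showing that every coprime rank and degree occur on the Craighero--Gattazzo surface, and also on its very general deformation. So the rank and degree attached to any Wahl singularity are realized, although only finitely many Wahl singularities appear on the boundary. The bundles are elementary modifications along reducible fibers of a genus $2$ fibration. We control them on a bicanonical curve which is a double cover of an elliptic curve.
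\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary of the moduli space $\overline{\cM}_{K^2,\chi}$ of stable surfaces \cite{KSB88,A94} in geometric genus zero. The ground field is $\bC$.

The basic boundary divisors parametrize surfaces with one \emph{Wahl singularity} $\frac{1}{n^2}(1,na-1)$, where $\gcd(n,a)=1$. Lee and Park \cite{LP07} obtained simply connected surfaces of general type with $p_g=0$ by smoothing such singularities. Hacking, Tevelev, and Urz\'ua \cite{HTU17} made the minimal model program explicit for these degenerations, and used it to identify boundary divisors near a given stable surface. In both works the starting point is a singular surface. One would like to go the other way, and to read off from a smooth surface $Y$ which Wahl singularities occur on its stable limits. This is hard because a Wahl degeneration has no vanishing cycles with rational coefficients.

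Hacking found a substitute for the vanishing cycle. A vector bundle $\cE$ on $Y$ is \emph{exceptional} if
$$\Hom(\cE,\cE)=\bC \quad\hbox{and}\quad \Ext^1(\cE,\cE)=\Ext^2(\cE,\cE)=0.$$
Suppose that $K_Y$ is ample, $p_g(Y)=0$, and $\pi_1(Y)=1$. The \emph{degree} of $\cE$ is $c_1(\cE)\cdot K_Y$, and \emph{stable} means slope stable with respect to $K_Y$. By \cite[Th.~1.1]{H13}, a $\bQ$-Gorenstein degeneration to a stable surface whose only singularity is $\frac{1}{n^2}(1,na-1)$ produces a stable exceptional bundle on the general fiber. Its rank is $n$ and its degree is $\pm a \bmod n$.

For del Pezzo surfaces the analogous construction accounts for all exceptional bundles. This was shown in \cite{H13} for $\bP^2$, and in general by Urz\'ua and Z\'u\~niga \cite{UZ25}. Stable surfaces with fixed invariants form a bounded family \cite{A94}, so a correspondence of the same kind in general type would bound the ranks. Hacking formulated this prediction as follows.

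\begin{conjecture}[{\cite[Conj.~9.1]{H12}}]\label{conj}
Let $Y$ be a smooth projective surface with $K_Y$ ample, $p_g(Y)=0$, and $\pi_1(Y)=1$. Then the stable exceptional bundles on $Y$ of degree coprime to the rank have bounded rank.
\end{conjecture}

Kazanova \cite{K14} studied the correspondence for rank $2$ bundles on Godeaux surfaces. The antiflips of \cite{HTU17} do give Wahl singularities of unbounded index, but the surfaces that carry them contain curves of negative canonical degree. They are not stable surfaces, and Hacking's theorem does not give stability with respect to $K_Y$ for their bundles.

We show that Conjecture~\ref{conj} is false, and that in fact no coprime rank and degree can be excluded. Our example is the surface of Craighero and Gattazzo \cite{CG94}. It has $p_g=q=0$ and $K^2=1$. Its canonical class is ample \cite{DW99}, it is simply connected \cite{RTU17}, and its deformation space is smooth of dimension $8$ \cite{CP00}.

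\begin{theorem}\label{main}
Let $Y$ be the Craighero--Gattazzo surface. For every pair of coprime integers $r\ge 1$ and $d$, there is a stable exceptional vector bundle on $Y$ of rank $r$ and degree $d$.
\end{theorem}

The conclusion is not special to one point of the moduli space.

\begin{corollary}\label{maincor}
Theorem~\ref{main} also holds for a very general surface in the irreducible component of the moduli space which contains the Craighero--Gattazzo surface. For all but finitely many $r$, the bundles of rank $r$ are not associated to a Wahl singularity on any stable limit.
\end{corollary}

The bundles are easy to describe. The surface $Y$ has a genus $2$ fibration $f\colon Y\to\bP^1$ with five fibers $A_j+A_j'$, $j=0,\ldots,4$, each made of two curves of arithmetic genus $1$ meeting once. We use four of these fibers, and take kernels of surjections
$$f^*M\longrightarrow \bigoplus_{j=1}^4\cO_{A_j}^{\oplus n_j},$$
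where $M$ is a vector bundle on $\bP^1$.

\begin{example}
For $n\ge1$ let $\cE$ be the kernel of a general map
$$\cO_Y^{\oplus(2n+1)}\longrightarrow \cO_{A_1}^{\oplus n}\oplus\cO_{A_2}^{\oplus n}\oplus\cO_{A_3}^{\oplus n}\oplus\cO_{A_4}^{\oplus n}.$$
The only endomorphisms of $\bC^{2n+1}$ preserving four general subspaces of dimension $n+1$ are the scalars \cite{GP72}. By \eqref{chiP} and Theorem~\ref{transfer}, $\cE$ is a stable exceptional bundle of rank $2n+1$ and degree $-4n$.
\end{example}

In Section~\ref{s1} we choose $M$ and the surjections. These data form a parabolic bundle on $\bP^1$ with four marked points, and the facts we need about them are in essence known. Exceptional parabolic bundles of every slope come from the theory of tubular weighted projective lines \cite{GL87,LM93}. Proposition~\ref{restriction} is a version of the fact that exceptional bundles on a del Pezzo surface restrict to simple bundles on an anticanonical curve \cite{KO95}. Polishchuk and Rains \cite{PR24} proved that all coprime ranks and degrees occur on a quartic del Pezzo surface, which is a conic bundle with four singular fibers.

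A surface of general type has no anticanonical curve, and stability no longer forces $\Ext^2(\cE,\cE)$ to vanish. The new ingredient is a curve that replaces the anticanonical one. In Section~\ref{s2} we find a nodal curve $B\in|2K_Y|$ whose normalization is a double cover of an elliptic curve $C$. The canonical bundle of $Y$ induces a line bundle $\cL$ of degree $0$ on $C$. In Section~\ref{s3} we show that our bundles restrict to pullbacks of stable bundles on $C$. This proves that they are stable, and that they are exceptional as soon as $\cL^{\otimes r}$ is nontrivial. That is already enough to disprove the conjecture (see Remark~\ref{weak}). In Section~\ref{s4} we prove that $\cL$ has infinite order, by reduction modulo $17$. Section~\ref{s5} contains the application to moduli.

Our argument applies to one component of the moduli space. It says nothing, for instance, about the surfaces with $K^2=4$ constructed in \cite[\S5]{HTU17}.

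\begin{question}
Is there any surface satisfying the hypotheses of Conjecture~\ref{conj} for which its conclusion holds?
\end{question}

\tableofcontents

\section{Parabolic bundles}\label{s1}

\subsection{Elementary modifications}\label{modif}

Fix distinct points $p_1,\ldots,p_4\in\bP^1$. A \emph{parabolic bundle} $\bM$ of rank $r$ is a vector bundle $M$ of rank $r$ on $\bP^1$ together with quotient spaces $M|_{p_j}\to N_j$ for $j=1,\ldots,4$. We put $n_j=\dim N_j$ and
$$\deg\bM=2\deg M-\sum n_j.$$
Let $\cP\subset\cEnd M$ be the sheaf of endomorphisms that preserve the kernels of the four quotient maps. Then
\begin{equation}\label{chiP}
\chi(\cP)=r^2-\sum n_j(r-n_j).
\end{equation}
We call $\bM$ \emph{exceptional} if $H^0(\cP)=\bC$ and $H^1(\cP)=0$.

Let $h\colon Z\to\bP^1$ be a surjective morphism from a smooth projective variety, and let $D_j\le h^*(p_j)$ be effective divisors. Define
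$$\bM_Z=\ker\Big(h^*M\longrightarrow\bigoplus_{j=1}^4 N_j\otimes\cO_{D_j}\Big).$$
Near $p_j$ choose a splitting $M=M'\oplus M''$ in which $M'|_{p_j}$ is the kernel of $M|_{p_j}\to N_j$. Over this neighborhood
\begin{equation}\label{local}
\bM_Z=h^*M'\oplus h^*M''(-D_j).
\end{equation}
Hence $\bM_Z$ is a vector bundle. Its formation commutes with pullback along $Z'\to Z$ whenever $Z'$ also surjects onto $\bP^1$, the divisors $D_j$ being replaced by their pullbacks.

\subsection{Exceptional parabolic bundles}

The next statement is a special case of \cite{GL87,LM93}. We include a proof.

\begin{proposition}\label{existence}
For coprime integers $r\ge1$ and $d$, there is an exceptional parabolic bundle of rank $r$ and degree $d$.
\end{proposition}

\begin{proof}
Let $h\colon\Gamma\to\bP^1$ be the double cover branched at $p_1,\ldots,p_4$. Denote its ramification points by $e_j$ and its involution by $\epsilon$. By \cite{At57}, the elliptic curve $\Gamma$ carries a unique stable bundle $G$ of rank $r$ and determinant $\cO_\Gamma(de_1)$. Uniqueness gives an isomorphism $\epsilon^*G\simeq G$. Since $G$ is simple, we can rescale it to obtain an action of $\epsilon$ on $G$.

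Put $M=\big(h_*G(\sum e_j)\big)^{\epsilon}$. Near $e_j$ take a coordinate $z$ with $\epsilon^*z=-z$, and a frame of $G$ consisting of invariant sections $v_k'$ and anti-invariant sections $v_l''$. Then the sections $v_k'$ and $z^{-1}v_l''$ form a frame of $M$. Comparing with \eqref{local}, we get a parabolic structure on $M$ such that $G=\bM_\Gamma$, with $D_j=e_j$. In particular $\deg\bM=\deg G=d$.

An invariant rational function has even order at $e_j$. So \eqref{local} also gives $(h_*\cEnd G)^\epsilon=\cP$, and therefore $H^i(\cP)=H^i(\cEnd G)^\epsilon$. Both $H^0(\cEnd G)$ and $H^1(\cEnd G)$ have dimension one, so both come from the direct summand $\cO_\Gamma\subset\cEnd G$. The involution acts by $1$ on $H^0(\cO_\Gamma)$ and by $-1$ on $H^1(\cO_\Gamma)$.
\end{proof}

\subsection{A second elliptic curve}

We now pass to a double cover which is unramified over the marked points.

\begin{proposition}\label{restriction}
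Let $\psi\colon C\to\bP^1$ be a double cover by a smooth curve of genus $1$. Suppose that $\psi^*(p_j)=o_j+o_j'$ with $o_j\ne o_j'$, and take $D_j=o_j$. If $\bM$ is exceptional of coprime rank $r$ and degree $d$, then $\bM_C$ is a stable bundle of rank $r$ and degree $d$.
\end{proposition}

\begin{proof}
The degree is clear. Put $\cV=\psi_*\cEnd\bM_C$, a vector bundle of rank $2r^2$. Consider the pullback to $C$ of a rational endomorphism of $M$. It preserves $\bM_C$ at $o_j'$ exactly when the endomorphism is regular at $p_j$. In that case it preserves $\bM_C$ at $o_j$ exactly when the endomorphism preserves $M'|_{p_j}$. Thus $\cP$ is a saturated subsheaf of $\cV$, that is, a subbundle.

Let $\eta$ be a nowhere vanishing $1$-form on $C$. Duality for $\psi$ gives a perfect pairing
$$\cV\otimes\cV\to\omega_{\bP^1},\qquad \theta\otimes\theta'\mapsto\Tr_\psi\big(\tr(\theta\theta')\,\eta\big).$$
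We have $\Tr_\psi\eta\in H^0(\omega_{\bP^1})=0$, so the subbundle $\cP$ is isotropic. Its rank is half that of $\cV$, and we obtain an exact sequence
$$0\to\cP\to\cV\to\cP^\vee\otimes\omega_{\bP^1}\to0.$$
By Serre duality $H^0(\cP^\vee\otimes\omega_{\bP^1})=H^1(\cP)^*=0$. Hence $H^0(\cV)=\bC$, and $\bM_C$ is indecomposable. An indecomposable bundle on an elliptic curve is semistable, and it is stable when its rank and degree are coprime.
\end{proof}

\section{A bicanonical curve on the Craighero--Gattazzo surface}\label{s2}

\subsection{Background on the surface}\label{CG}

We follow Dolgachev and Werner \cite[\S2]{DW99}. Let $u$ be a root of $u^3+u^2-1$, and put
$$a=u^2,\qquad b=-\frac{u^2-u+1}{2u^2-4u+1},\qquad \lambda_1=-\frac{34u^2-18u-7}{29u^2+22u-33},$$
$$\lambda_2=\frac{7u^2+4u-6}{3u-2},\quad \lambda_3=-\frac{3u^2+6u-8}{3u^2+u-2},\quad \lambda_4=-\frac{225u^2-156u-10}{5u^2+212u-163}.$$
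Let $S\subset\bP^3$ be the quintic whose equation is the sum of
$$x_2^3(bx_0+ax_1+x_3)^2+\lambda_1x_0x_1x_2^2x_3+\lambda_2x_1^2x_2^2x_3+\lambda_3x_1x_2^2x_3^2+\lambda_4x_1^2x_2x_3^2$$
over the four cyclic permutations of the variables. It is invariant under
$$\sigma\colon(x_0:x_1:x_2:x_3)\mapsto(x_3:x_0:x_1:x_2).$$
The \emph{Craighero--Gattazzo surface} is the minimal resolution $Y$ of $S$. Write $K=K_Y$ and $\iota=\sigma^2$, and let $H$ be the pullback of the hyperplane class. We use the following published results.

\begin{enumerate}
\item[(CG1)] The quintic $S$ is normal. Its singular points are the four coordinate points, which we call the \emph{vertices}. Over them lie smooth elliptic curves $E_0,\ldots,E_3$ with $E_i^2=-1$. We have $K=H-\sum E_i$, $K^2=1$, and $p_g=q=0$. The pencil $|2K|$ is given by the quadrics $x_0x_2$ and $x_1x_3$. See \cite[\S2]{DW99}.
\item[(CG2)] The class $K$ is ample \cite{DW99}, and $Y$ is simply connected \cite{RTU17}.
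\item[(CG3)] The fixed locus of $\iota$ on $Y$ is the union of the line
$$R=(x_0+x_2=x_1+x_3=0)$$
and five isolated points $Q_0,\ldots,Q_4$. Here $K\cdot R=1$ and $Q_0=(1:-1:1:-1)$. See \cite[\S3]{DW99}.
\item[(CG4)] The system $|F|=|3K-R|$ is a base point free pencil of curves of genus $2$. The member through $Q_j$ is $A_j+A_j'$, where $A_j$ and $A_j'$ are irreducible curves of arithmetic genus $1$ which meet only at $Q_j$, and transversally. See \cite[Prop.~3.2, Cor.~3.6]{DW99}. The other cases listed in that corollary contain $(-2)$-curves and are excluded by (CG2).
\end{enumerate}

Let $f\colon Y\to\bP^1$ be the fibration defined by $|F|$, and put $p_j=f(Q_j)$. We have
$$K\cdot F=2,\qquad K\cdot A_j=K\cdot A_j'=1,\qquad A_j^2=-1.$$
Since $R\cdot F=6$, the involution $\iota$ acts trivially on the base and is the hyperelliptic involution of the smooth fibers. It acts by $-1$ on the tangent space at $Q_j$, so it preserves each of $A_j$ and $A_j'$.

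Note that
\begin{equation}\label{nocurve}
\hbox{there is no curve $D\subset Y$ with $K\cdot D=D^2=1$.}
\end{equation}
Indeed, such a curve would be numerically equivalent to $K$ by the Hodge index theorem. It would then be linearly equivalent to $K$ by (CG2), whereas $p_g=0$.

\subsection{Explicit description of the curve}

Let $B\in|2K|$ be the curve given by the smooth quadric $(x_0x_2=x_1x_3)$. It is $\sigma$-invariant, with $K\cdot B=2$ and $p_a(B)=4$. We identify the quadric with $\bP^1\times\bP^1$ by
$$(x_0:x_1:x_2:x_3)=(st:s:1:t).$$
Then $\sigma(s,t)=(t,1/s)$ and $\iota(s,t)=(1/s,1/t)$. The toric boundary of $\bP^1\times\bP^1$ is a quadrilateral. Its corners are the vertices, and we call its components the \emph{sides}.

The quintic cuts out a curve $\bar B$ of bidegree $(5,5)$ on the quadric. Its equation is
\begin{align*}
g={}&(a^2s^2+s^3)+(2as+\alpha s^2+\beta s^3+2as^4)\,t\\
&+(1+\beta s+\gamma s^2+\gamma s^3+\alpha s^4+a^2s^5)\,t^2\\
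&+(a^2+\alpha s+\gamma s^2+\gamma s^3+\beta s^4+s^5)\,t^3\\
&+(2as+\beta s^2+\alpha s^3+2as^4)\,t^4+(s^2+a^2s^3)\,t^5,
\end{align*}
where
$$\alpha=2ab+\lambda_2,\qquad \beta=2b+\lambda_3,\qquad \gamma=b^2+\lambda_1+\lambda_4.$$
All numerical checks will be made at two primes of degree one of $\bQ(u)$. The denominators in \S\ref{CG} are units at both, and the residues are
\begin{equation}\label{table1}
\begin{array}{c|ccccccc|ccc}
 & u&a&b&\lambda_1&\lambda_2&\lambda_3&\lambda_4&\alpha&\beta&\gamma\\ \hline
\hbox{mod }11 & 2&4&8&1&2&6&10&0&0&9\\
\hbox{mod }17 & 7&15&14&4&4&11&11&16&5&7
\end{array}
\end{equation}

\begin{lemma}\label{integral}
The curve $B$ is integral. No base point of $|2K|$ lies on any of the curves $E_i$.
\end{lemma}

\begin{proof}
If $B$ contained one $E_i$, it would contain all four, contrary to $K\cdot B=2$. So $B\to\bar B$ is finite, and it is an isomorphism away from the vertices. The quadrics of the bicanonical pencil meet along the four sides, and $g(s,0)=s^2(s+a^2)$. It follows that $|2K|$ has no fixed component, and that the $\sigma$-orbit of $(-a^2,0)$ consists of four base points. There are no others, because $(2K)^2=4$.

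Suppose that $B$ is not integral. Since $K$ is ample, $B=B_1+B_2$ with $B_i$ integral and $K\cdot B_i=1$. Each $B_i$ contains at most two base points, and $\sigma$ permutes the four base points transitively. So $B_1\ne B_2$, and $\sigma$ exchanges the two components. The image $\bar B_1\subset\bar B$ of $B_1$ is thus an $\iota$-invariant curve of degree $5$. There are two cases.

Suppose first that $\bar B_1$ passes through all four vertices. Then so does $\sigma\bar B_1$. The vertices are double points of $\bar B$, so $\bar B_1$ is smooth there and $B_1\simeq\bar B_1$. Every side meets $\bar B_1$ at least twice, so the bidegree of $\bar B_1$ is $(2,3)$ or $(3,2)$. Hence $p_a(B_1)=2$ and $B_1^2=1$, which contradicts \eqref{nocurve}.

Otherwise $\bar B_1$ passes through two opposite vertices, and it coincides with $\bar B$ near them. We have $p_a(\bar B)-p_a(B)=16-4=12$, and by symmetry each vertex contributes $3$ to this difference. A curve of degree $5$ on a smooth quadric has arithmetic genus at most $2$. So $p_a(B_1)\le2-6$, which is absurd.
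\end{proof}

Put $z_1=(1,-1)$ and $z_2=\sigma z_1=(-1,1)$. These are the two points where $R$ meets the quadric. Write $\nabla=(s\partial_s,t\partial_t)$.

\begin{lemma}\label{node}
The fixed points of $\iota$ on $B$ are $z_1$, $z_2$, and $Q_0$. The point $Q_0$ is an ordinary node of $B$, and $B$ is smooth elsewhere.
\end{lemma}

\begin{proof}
The fixed points of $\iota$ on the quadric are $(\pm1,\pm1)$. We have
$$g(1,1)=4\big((1+a)^2+\alpha+\beta+\gamma\big)\equiv4\bmod11,$$
so $(1,1)\notin\bar B$. At $z_1$ the polynomial $g$ vanishes, and
\begin{equation}\label{gradg}
\tfrac12\nabla g(z_1)=\big(2(a^2-1+\alpha-\beta),\ \alpha+\beta-\gamma-3(1-a)^2\big).
\end{equation}
This is $(8,8)$ modulo $11$, so $B$ is smooth at $z_1$, and hence at $z_2$. At $Q_0=(-1,-1)$ both $g$ and $\nabla g$ vanish. The matrix of second derivatives with respect to $s\partial_s$ and $t\partial_t$ is
$$\begin{pmatrix}h_1&h_2\\h_2&-h_1\end{pmatrix},\qquad
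\begin{aligned}h_1&=12(1-a^2)+4(\alpha-\beta),\\ h_2&=5a^2+18a+5-3\alpha-3\beta+\gamma.\end{aligned}$$
Modulo $11$ we have $(h_1,h_2)=(7,1)$, and the determinant is $-50\ne0$. So $Q_0$ is an ordinary node.

Any other singular point of $B$ would have a $\sigma$-orbit of length $4$. An integral curve of arithmetic genus $4$ cannot have five singular points.
\end{proof}

\subsection{The elliptic quotient}\label{quotient}

Let $\nu\colon\tilde B\to B\subset Y$ be the normalization. By Lemma~\ref{node}, $\tilde B$ has genus $3$. Let $y_1,y_2\in\tilde B$ be the two points over $Q_0$. Since $\iota$ acts by $-1$ on the tangent space at $Q_0$, it fixes both. So $\iota$ has exactly four fixed points on $\tilde B$, and by the Hurwitz formula the quotient
$$\pi\colon\tilde B\longrightarrow C=\tilde B/\iota$$
has genus $1$. As $F\cdot B=4$, we have $f\circ\nu=\psi\circ\pi$ for a double cover $\psi\colon C\to\bP^1$.

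Let $1\le j\le4$. The divisors $\nu^*A_j$ and $\nu^*A_j'$ are $\iota$-invariant of degree $2$, and their sum is $\pi^*\psi^*(p_j)$. Their supports are disjoint because $Q_j\notin B$. Therefore
\begin{equation}\label{split}
\psi^*(p_j)=o_j+o_j',\qquad o_j\ne o_j',\qquad \nu^*A_j=\pi^*(o_j)
\end{equation}
for some points $o_j,o_j'\in C$.

The involution acts naturally on $\omega_Y$. Define the line bundle $\cL$ on $C$ as the anti-invariant part
$$\cL=(\pi_*\nu^*\omega_Y)^-.$$
The action of $\iota$ on the fiber of $\omega_Y$ is by $-1$ at points of $R$ and by $1$ at $Q_0$. So the map $\pi^*\cL\to\nu^*\omega_Y$ has simple zeros at $y_1$ and $y_2$ and no other zeros, that is,
\begin{equation}\label{pullL}
\pi^*\cL\simeq\nu^*\omega_Y(-y_1-y_2).
\end{equation}
In particular $\deg\cL=0$.

\begin{proposition}\label{nontorsion}
The line bundle $\cL$ has infinite order in $\Pic C$.
\end{proposition}

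The proof is given in Section~\ref{s4}.

\section{Construction of exceptional bundles}\label{s3}

We apply \S\ref{modif} to $f\colon Y\to\bP^1$, with the points $p_1,\ldots,p_4$ and the divisors $D_j=A_j$.

\begin{theorem}\label{transfer}
Let $\bM$ be an exceptional parabolic bundle of coprime rank $r$ and degree $d$. Then $\cE=\bM_Y$ is a stable exceptional bundle on $Y$ of rank $r$ and degree $d$.
\end{theorem}

\begin{proof}
We have $[\cE]=[f^*M]-\sum n_j[\cO_{A_j}]$ in the Grothendieck group. The curves $A_j$ are disjoint and have square $-1$, so
$$c_1(\cE)=(\deg M)F-\sum n_jA_j,\quad c_1(\cE)^2=-\sum n_j^2,\quad \ch_2(\cE)=-\tfrac12\sum n_j.$$
Thus $c_1(\cE)\cdot K=2\deg M-\sum n_j=d$. By Riemann--Roch and \eqref{chiP},
\begin{equation}\label{chiE}
\chi(\cE,\cE)=r^2+2r\ch_2(\cE)-c_1(\cE)^2=r^2-\sum n_j(r-n_j)=1.
\end{equation}

Next we prove stability. By \eqref{split} and Proposition~\ref{restriction}, the bundle $\bM_C$ is stable of degree $d$. By \eqref{local} and \eqref{split},
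\begin{equation}\label{descent}
\nu^*\cE=\pi^*\bM_C
\end{equation}
as subsheaves of $\pi^*\psi^*M$. Finite pullback preserves semistability in characteristic zero \cite[Lem.~3.2.2]{HL10}, so $\nu^*\cE$ is semistable of slope $2d/r$. Let $G\subset\cE$ be a saturated subsheaf with $0<\rk G<r$. Then $G$ is locally free, and it is a subbundle outside a finite set. So $\nu^*G\to\nu^*\cE$ is injective, and
$$\frac{2K\cdot c_1(G)}{\rk G}=\frac{\deg\nu^*G}{\rk G}\le\frac{2d}{r}.$$
Equality is impossible because $r$ and $d$ are coprime. Hence $\cE$ is stable, and in particular $\Hom(\cE,\cE)=\bC$.

By \eqref{chiE} and Serre duality, it remains to show that every homomorphism $\theta\colon\cE\to\cE\otimes\omega_Y$ is zero. The natural action of $\iota$ on $f^*M$ preserves $\cE$, and \eqref{descent} is compatible with it. Let $U\subset\bP^1$ be the open set over which $f$ is smooth. There $\cE=f^*M$, so $\theta$ restricts to an element of
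$$H^0\big(U,\ \cEnd M\otimes f_*\omega_Y\big).$$
The hyperelliptic involution acts by $-1$ on all regular $1$-forms of a smooth fiber, and hence on $f_*\omega_Y|_U$. It follows that $\theta$ is anti-invariant. So $\nu^*\theta$ descends to a homomorphism
$$\theta_C\colon\bM_C\to\bM_C\otimes\cL.$$
Both bundles are stable of the same slope. If $\theta_C$ were nonzero, it would be an isomorphism, and taking determinants would give $\cL^{\otimes r}\simeq\cO_C$. This is excluded by Proposition~\ref{nontorsion}.

Thus $\theta$ vanishes on the integral curve $B\in|2K|$. Dividing by the equation of $B$, we get a homomorphism $\cE\to\cE(-K)$. It is zero because $\cE$ is stable and $K$ is ample. So $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Proposition~\ref{existence} and Theorem~\ref{transfer}.
\end{proof}

\begin{remark}\label{weak}
The failure of Conjecture~\ref{conj} does not depend on Proposition~\ref{nontorsion}. By \eqref{pullL}, a nonzero section of $\cL$ would give a nonzero section of $\nu^*\omega_Y$ vanishing at both points over the node, and so a nonzero section of $\omega_Y|_B$. There is no such section, because $H^0(K)=0$ and $H^1(-K)=0$. Hence $\cL$ is nontrivial, and $\cL^{\otimes r}$ is trivial for at most one prime $r$. The proof of Theorem~\ref{transfer} applies to all other prime ranks.
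\end{remark}

\section{The line bundle $\cL$ has infinite order}\label{s4}

We first compute the genus $2$ fibration on $B$. We then find a prime at which a power of $\cL$ becomes trivial, although that power is nontrivial in characteristic zero.

\subsection{Equations of the genus $2$ pencil}

Put
$$k=\tfrac12(\alpha-2a\beta+3a^4),\qquad \kappa_\pm=\frac{\pm(1+a^3)-k}{a},$$
and define polynomials of bidegree $(3,3)$ by
\begin{equation}\label{phi}
\begin{aligned}
\phi_\pm={}&(as+t+\kappa_\pm st)+s^2t^2(s+at+\kappa_\pm)\\
&\pm\big(s^2(1+ast+\kappa_\pm t)+t^2(a+st+\kappa_\pm s)\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{pencil}
In a suitable coordinate on $\bP^1$, the map $f\circ\nu$ is the rational function $w=\phi_-/\phi_+$. We have $\sigma^*w=-w$.
\end{lemma}

\begin{proof}
Since $S$ is a normal hypersurface and $3K=3H-3\sum E_i$, the space $H^0(3K)$ consists of the cubic forms vanishing to order $3$ along every $E_i$. It has dimension $4$. No nonzero element vanishes on $B$, because $H^0(K)=0$. So restriction to the quadric identifies $H^0(3K)$ with a $4$-dimensional space $W$ of polynomials of bidegree $(3,3)$. A cyclic permutation of the variables acts on $W$ by $s^it^j\mapsto s^{3-j}t^i$. The monomials $1,s,t,st$ represent the four orbits of this permutation. An eigenvector with a given eigenvalue is therefore determined by their coefficients.

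The curve $E_2$ lies over the origin $s=t=0$. By Lemma~\ref{integral}, the bicanonical section $x_1x_3$ does not vanish at the points of $B\cap E_2$. At these points $x_1x_3/x_2^2$ is thus a local equation of $2E_2$, and so $x_1/x_2$ is a local equation of $E_2$. Consequently every $\phi\in W$ satisfies
\begin{equation}\label{order3}
\phi=O(s^3)\quad\hbox{on $\bar B$ near the origin.}
\end{equation}
With $v=as+t$ we have
$$g=v^2+(s^3+\alpha s^2t+\beta st^2+a^2t^3)+\hbox{terms of higher degree},$$
so $v=o(s)$ on $\bar B$. By \eqref{order3}, $\phi$ has no constant term and its linear part is a multiple of $v$. If $\phi$ is an eigenvector with linear part zero, then its quadratic part is a multiple of $st$. That multiple vanishes by \eqref{order3}, and so $\phi=0$. Hence each eigenspace in $W$ has dimension at most one, and all four fourth roots of unity occur as eigenvalues. The eigenvectors for $\pm1$ with linear part $v$ have the form \eqref{phi}, with constants $\kappa_\pm$ which we now determine.

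Put $k_\pm=\pm(1+a^3)-a\kappa_\pm$. For $\phi_\pm$, condition \eqref{order3} says that $v=-k_\pm s^2+O(s^3)$ on $\bar B$. By the Weierstrass preparation theorem,
$$g=e\cdot(v-v_1(s))(v-v_2(s)),$$
where $e$ is a unit with value $1$ at the origin and $v_i=-k_\pm s^2+O(s^3)$ are Puiseux series. So in the coordinates $s,v$ the coefficient of $s^2v$ in $g$ is $2k_\pm$. Substituting $t=v-as$ in the cubic part of $g$ shows that this coefficient is $\alpha-2a\beta+3a^4$. Thus $k_\pm=k$, and $\kappa_\pm$ is as stated.

The two cubic forms that restrict to $\phi_\pm$ are invariant under the substitution $x_0\leftrightarrow x_2$, $x_1\leftrightarrow x_3$. On the cone over $R$ this substitution is multiplication by $-1$, so both forms vanish on $R$. They therefore span $H^0(3K-R)$.
\end{proof}

\subsection{Reduction modulo $17$}

The polynomials $\phi_\pm$ vanish at $z_1$, and
\begin{align*}
\tfrac12\nabla\phi_+(z_1)&=\big(2(1-a),\ \kappa_+-1-a\big),\\
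\tfrac12\nabla\phi_-(z_1)&=\big(\kappa_-+1+a,\ 2(1-a)\big).
\end{align*}
Let $J_\pm$ be the determinant with rows $\frac12\nabla g(z_1)$ and $\frac12\nabla\phi_\pm(z_1)$. From \eqref{table1} and \eqref{gradg} we find
\begin{equation}\label{table2}
\begin{array}{c|ccc|ccc|cc}
 & k&\kappa_+&\kappa_-&\frac12\nabla g&\frac12\nabla\phi_+&\frac12\nabla\phi_-&J_+&J_-\\ \hline
\hbox{mod }11 & 10&0&6&(8,8)&(5,6)&(0,5)&8&7\\
\hbox{mod }17 & 8&16&9&(11,4)&(6,0)&(8,6)&10&0
\end{array}
\end{equation}
The first row shows that
\begin{equation}\label{value}
w(z_1)=J_-/J_+\ne0,\infty.
\end{equation}
The second row shows that $w(z_1)$ vanishes modulo $17$.

\begin{lemma}\label{coprime}
Over $\overline{\bF}_{17}$, the curves $(g=0)$ and $(\phi_-=0)$ in $\bP^1\times\bP^1$ have no common component.
\end{lemma}

\begin{proof}
Suppose that their greatest common divisor $D$ is nonzero. It is $\sigma$-invariant, so it has bidegree $(m,m)$ with $m\ge1$. On the side $(t=0)$, the form $g$ vanishes at $s=0,-a^2,\infty$, and $\phi_-$ has simple zeros at $s=0,a,\infty$. Since $a\equiv-2$, we have $a\ne0$ and $a\ne-a^2$. So $D$ meets this side only at vertices, and with multiplicity one. By symmetry $D$ passes through all four vertices, and $m=2$.

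At the origin the equation of $D$ has the same linear part $as+t$ as $\phi_-$, up to a scalar. This equation is an eigenvector of the permutation $s^it^j\mapsto s^{2-j}t^i$, which permutes $s,s^2t,st^2,t$ cyclically. Hence $a^4=1$. But $a^4\equiv-1\bmod17$.
\end{proof}

We need one standard fact about Jacobians.

\begin{lemma}\label{neron}
Let $L$ be a finite extension of $\bQ_\ell$ with ramification index less than $\ell-1$, and let $X$ be a smooth projective geometrically integral curve over $L$. Let $\mathcal U$ be a smooth $\cO_L$-scheme whose generic fiber is open in $X$. Suppose that $P_i,P_i'\in\mathcal U(\cO_L)$ have the same reduction for each $i$. If the class of $\sum(P_i-P_i')$ in $\Pic X$ is torsion, then it is zero.
\end{lemma}

\begin{proof}
By the N\'eron mapping property \cite{BLR90}, the Abel--Jacobi map extends to a morphism from $\mathcal U$ to the N\'eron model of the Jacobian of $X$. So each class $P_i-P_i'$ lies in the kernel of reduction. This kernel is the group of points of a formal group over $\cO_L$. The bound on the ramification index makes it torsion free, see \cite[Appendix]{Ka81}.
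\end{proof}

\begin{proof}[Proof of Proposition~\ref{nontorsion}]
The fiber $A_0+A_0'$ has multiplicity $2$ at $Q_0$, and $F\cdot B=4$. So its pullback to $\tilde B$ is $2y_1+2y_2$. Also $\nu^*R=z_1+z_2$ and $3K\sim F+R$. By \eqref{pullL}, the class of $\pi^*\cL^{\otimes6}$ is
$$2\nu^*(F+R)-3\nu^*F\ \sim\ \xi:=2z_1+2z_2-(w)_0,$$
where $(w)_0$ is the divisor of zeros of $w$ on $\tilde B$. It suffices to show that $\xi$ has infinite order.

We first check that $\xi\not\sim0$. The divisor $\xi$ is the pullback of $\pi(z_1)+\pi(z_2)-\psi^*(0)$, and $\pi^*$ is injective on Picard groups because $\pi$ is a ramified double cover. On the elliptic curve $C$ the system $|\psi^*(0)|$ consists of the fibers of $\psi$. So $\xi\sim0$ would imply $w(z_1)=w(z_2)$. But $w(z_2)=-w(z_1)$ by Lemma~\ref{pencil}, and this contradicts \eqref{value}.

The curve $\tilde B$, the automorphism $\sigma$, and the divisor $\xi$ are defined over $\bQ(u)$. Since $7$ is a simple root of $u^3+u^2-1$ modulo $17$, we can embed $\bQ(u)$ in $\bQ_{17}$ with $u\equiv7$. Let $\mathcal U$ be the locus where $\Spec\bZ_{17}[s^{\pm1},t^{\pm1}]/(g)$ is smooth over $\bZ_{17}$. By \eqref{table2}, $J_+$ is a unit. So $z_1\in\mathcal U(\bZ_{17})$, and the completed local ring of $\mathcal U$ at the reduction of $z_1$ is $\bZ_{17}[[\phi_+]]$. In this ring $\phi_-$ is divisible by $\phi_+$, so $w$ belongs to it. The constant term $J_-/J_+$ of $w$ is divisible by $17$. The series $w$ itself is not divisible by $17$, by Lemma~\ref{coprime}.

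By the Weierstrass preparation theorem, $w$ has a zero $P$ in the residue disc of $z_1$. We have $P\ne z_1$ by \eqref{value}, and $z_1$ is the only fixed point of $\iota$ in this disc. So $\iota P$ is a second zero in the same disc. Applying $\sigma$ gives two zeros in the residue disc of $z_2$. Since $w$ has degree $4$, these are all of its zeros. In particular $P$ is defined over an extension $L/\bQ_{17}$ of degree at most $2$, and
$$\xi=(z_1-P)+(z_1-\iota P)+(z_2-\sigma P)+(z_2-\sigma\iota P).$$
As $\xi\not\sim0$, Lemma~\ref{neron} with $\ell=17$ shows that $\xi$ is not torsion.
\end{proof}

\section{Application to the moduli space}\label{s5}

\begin{proposition}\label{deform}
Let $\cY\to T$ be a smooth projective family of canonically polarized surfaces over an irreducible variety, and suppose that the fiber over $0\in T$ is the Craighero--Gattazzo surface. Fix coprime integers $r\ge1$ and $d$. Then every fiber over some Zariski open neighborhood of $0$ has a stable exceptional bundle of rank $r$ and degree $d$.
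\end{proposition}

\begin{proof}
Let $\cE$ be a bundle given by Theorem~\ref{main}. Consider the relative moduli space of stable sheaves with the Hilbert polynomial of $\cE$. It is of finite type over $T$ \cite[Th.~4.3.7]{HL10}, and its points have rank $r$ and degree $d$. The slope stable exceptional vector bundles form an open subscheme, which contains $[\cE]$. This subscheme is \'etale over $T$, because the relative tangent space $\Ext^1$ and the obstruction space $\Ext^2$ vanish at each of its points. So its image is an open subset of $T$ containing $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Apply Proposition~\ref{deform} to a family which contains the Craighero--Gattazzo surface and dominates its component of the moduli space. Intersecting the resulting open sets over the countably many pairs $(r,d)$ proves the first statement.

Stable surfaces with $K^2=\chi=1$ form a bounded family \cite{A94}, so their Cartier indices are at most some integer $N$. The Wahl singularity $\frac1{n^2}(1,na-1)$ has index $n$, and the bundle associated to it in \cite{H13} has rank $n$. Hence no bundle of rank greater than $N$ is associated to a Wahl singularity on a stable limit.
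\end{proof}

\begin{remark}
In Hacking's correspondence, bundles are taken up to duality and twists by line bundles. These operations, and also deformation of the surface, preserve $r$ and $\pm d\bmod r$. By Theorem~\ref{main}, the number of equivalence classes of stable exceptional bundles of rank at most $N$ is therefore at least
$$\frac12\sum_{r\le N}\varphi(r)\sim\frac{3N^2}{2\pi^2},$$
where $\varphi$ is Euler's function. The boundary of $\overline{\cM}_{1,1}$, in contrast, has finitely many irreducible components.
\end{remark}

\end{document}
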